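\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Sequence distortion spectra of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 20F69, 51F30}
\keywords{sequence distortion, right-angled Artin groups, nilpotent groups, relatively hyperbolic groups, mapping class groups}

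\begin{abstract}
The sequence distortion spectrum of a metric space is the set of growth types $f$ for which the space contains a sequence whose $m$-th and $n$-th terms are at distance comparable to $f(|m-n|)$. I.~Kapovich introduced this quasi-isometry invariant and asked for its description for nilpotent groups, relatively hyperbolic groups, mapping class groups and right-angled Artin groups.

We compute the spectrum of every right-angled Artin group, every mapping class group of a finite type surface, every virtually nilpotent group and every hyperbolic group. In particular, the Croke--Kleiner group realizes every rate that occurs in any finitely generated group, while $F_2\times\Z$ realizes all the rates $N^\alpha$ with $0<\alpha\le1$ but contains no horocycle.

For a relatively hyperbolic group, we show that every rate other than the linear and the logarithmic one comes from a peripheral subgroup.
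\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Distorted cyclic subgroups are among the most visible large-scale features of a group. The center of the Heisenberg group is a square-root snowflake of a line, and the subgroup $\langle a\rangle$ of $\langle a,t\mid tat^{-1}=a^2\rangle$ looks like a horocycle. Quasi-isometries do not respect subgroups, however, and many groups of interest have no distorted cyclic subgroups at all. Kapovich \cite{Kap26} obtained a quasi-isometry invariant by keeping the distance profile and forgetting the algebra.

\begin{defn}[\cite{Kap26}]
A \emph{rate} is a nondecreasing unbounded function $f\colon\N\to(0,\infty)$ such that $f(2N)/f(N)$ is bounded. Rates are identified when their ratio is bounded above and below. Let $I$ be $\N$ or $\Z$. A sequence $(p_n)_{n\in I}$ in a metric space $X$ is \emph{$f$-distorted} if there are $c_0,C_0,N_0>0$ such that
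\[
c_0f(|m-n|)\le d(p_m,p_n)\le C_0f(|m-n|)\qquad\text{whenever }|m-n|\ge N_0 .
\]
The \emph{sequence distortion spectrum} $\cD_I(X)$ is the set of rates $f$ for which such a sequence exists.
\end{defn}

We write $N$ for the linear rate and $\log$ for the rate $\log(1+N)$. It is shown in \cite{Kap26} that $\R^k$, for $k\ge2$, realizes $N^\alpha$ exactly when $1/k<\alpha\le1$. It is also shown there that trees realize no nonlinear rate, that hyperbolic spaces realize no power $N^\alpha$ with $\alpha<1$, that horocycles realize $\log$ in $\mathbb H^2$, and that no finitely generated group realizes a rate $o(\log N)$. Problem~8.8 of \cite{Kap26} asks for a description of $\cD_I(G)$ for finitely generated groups $G$, and singles out four classes:
\begin{enumerate}
\item right-angled Artin groups;
\item mapping class groups;
\item nilpotent groups;
\item relatively hyperbolic groups.
\end{enumerate}
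In this paper we solve the problem completely for the first three classes and for hyperbolic groups. For the fourth class we express the spectrum in terms of the peripheral subgroups, except that we do not always decide whether the single rate $\log$ occurs. All rates are treated, not only powers.

The answers are stated in the following terms. Call a rate $f$ \emph{admissible} if there is $C$ such that
\[
f(kN)\le Ckf(N)\quad\text{and}\quad \log(1+N)\le Cf(N)\qquad\text{for all }k,N\in\N .
\]
Let $\cR$ be the set of admissible rates. For a finitely generated group $G$ the spectrum does not depend on $I$ and is contained in $\cR$ (Lemma~\ref{lem:basic}). We denote it by $\cD(G)$. The \emph{dimension} $\dim f\in[1,\infty]$ of $f\in\cR$ is the infimum of all $s$ for which there is $c>0$ with
\begin{equation}\label{eq:dim}
f(kN)\ge c\,k^{1/s}f(N)\qquad\text{for all }k,N\in\N .
\end{equation}
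Thus $N^\alpha$ has dimension $1/\alpha$, while $\log$ and $\exp\sqrt{\log N}$ have infinite dimension. Put
\[
\cR_Q=\{f\in\cR:\dim f<Q\}\quad(2\le Q\le\infty),\qquad \cR_1=\{N\}.
\]

\subsection{Right-angled Artin groups}
Let $A_\Gamma$ be the right-angled Artin group of a finite nonempty simplicial graph $\Gamma$. Write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices.

\begin{introthm}\label{thm:raag}
The spectrum of $A_\Gamma$ is as follows.
\begin{enumerate}
\item If $\Gamma$ has an induced $P_4$ or $C_4$, then $\cD(A_\Gamma)=\cR$.
\item If $\Gamma$ has an induced $P_3$ but no induced $P_4$ or $C_4$, then $\cD(A_\Gamma)=\cR_\infty$.
\item Otherwise $\Gamma$ is a disjoint union of complete graphs, and $\cD(A_\Gamma)=\cR_Q$, where $Q$ is the number of vertices of the largest one.
\end{enumerate}
\end{introthm}

In particular, $A_\Gamma$ contains a quasi-isometrically embedded horocycle exactly in case~(1). Horocycles were available in the groups known to contain a hyperbolic plane, such as $F_2\times F_2$ \cite{BDS07}. Case~(1) also covers the Croke--Kleiner group $A_{P_4}$ \cite{CK00}, which has no hyperbolic surface subgroup \cite{CSS08}.

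\subsection{Mapping class groups}
Let $S_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures.

\begin{introcor}\label{cor:mcg}
If $3g-3+n\ge2$, then $\cD(\Mod(S_{g,n}))=\cR$. In the remaining cases the spectrum is $\{N\}$ if the group is infinite, and empty if it is finite.
\end{introcor}

\subsection{Nilpotent groups}
An infinite finitely generated virtually nilpotent group has a \emph{growth degree} $Q\in\N$: its balls of radius $r\ge1$ have cardinality comparable to $r^Q$ \cite{Bas72,Gui73}.

\begin{introthm}\label{thm:nil}
If $G$ is virtually nilpotent of growth degree $Q\ge1$, then $\cD(G)=\cR_Q$. In particular, for $Q\ge2$ the rate $N^\alpha$ occurs exactly when $1/Q<\alpha\le1$.
\end{introthm}

The Heisenberg group therefore realizes every exponent in $(1/4,1]$, well below the exponent $1/2$ of its center. For abelian groups, Theorem~\ref{thm:nil} is essentially a large-scale form of known embedding theorems for snowflakes and quasi-arcs in Euclidean space \cite{Ass83,HM12,DV22}. The new case is the nonabelian one, which we handle by a random perturbation argument that uses only the growth of balls.

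\subsection{Relatively hyperbolic groups}

\begin{introthm}\label{thm:rh}
Let $G$ be an infinite finitely generated group that is hyperbolic relative to finitely generated subgroups $H_1,\dots,H_n$. Then
\[
\{N\}\cup\bigcup_i\cD(H_i)\ \subseteq\ \cD(G)\ \subseteq\ \{\log,N\}\cup\bigcup_i\cD(H_i).
\]
\end{introthm}

The next corollary shows that both ends occur, even with trivial peripheral subgroups.

\begin{introcor}\label{cor:hyp}
An infinite hyperbolic group has spectrum $\{N\}$ if it is virtually free, and $\{\log,N\}$ otherwise.
\end{introcor}

\begin{proof}
The spectrum lies in $\{\log,N\}$ by Theorem~\ref{thm:rh}. Trees do not realize $\log$, and $\mathbb H^2$ does \cite[Theorem~1.2]{Kap26}. A hyperbolic group that is not virtually free contains a quasi-isometrically embedded copy of $\mathbb H^2$ \cite{BK05}.
\end{proof}

\subsection{Further questions}
\begin{enumerate}
\item Which relatively hyperbolic groups realize $\log$? By \cite{MS20}, those that are one-ended, have virtually nilpotent peripheral subgroups and do not split over a parabolic subgroup contain $\mathbb H^2$, so they do.
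\item Does every group with superpolynomial growth and linear divergence realize all of $\cR_\infty$?
\item Is a finitely presented group with $\cD(G)\subseteq\{\log,N\}$ hyperbolic?
\end{enumerate}

\subsection*{Overview}
Section~\ref{sec:prelim} collects elementary facts about rates, and Section~\ref{sec:rh} proves Theorem~\ref{thm:rh}. Section~\ref{sec:refine} contains the main construction. Starting from a geodesic ray, we lengthen it by detours at geometrically decreasing scales, with constants that do not deteriorate from one scale to the next. Theorems~\ref{thm:nil} and~\ref{thm:raag} are proved in Sections~\ref{sec:nil} and~\ref{sec:raag}, and Corollary~\ref{cor:mcg} in Section~\ref{sec:mcg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All groups are finitely generated and carry word metrics. Cayley graphs are regarded as geodesic metric spaces. We write $B(x,r)$ for a closed ball, $N_r(Y)$ for a closed neighborhood, and $|B(r)|$ for the number of group elements in a ball of radius $r$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants.

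\subsection{Rates realized in groups}
Parts of the following lemma appear in \cite[\S2]{Kap26}.

\begin{lem}\label{lem:basic}
Let $G$ be a group and $f$ a rate.
\begin{enumerate}
\item Suppose that for some $c,C>0$ there are arbitrarily long finite sequences in $G$ with $cf(|m-n|)-C\le d(p_m,p_n)\le Cf(|m-n|)$ for $m\ne n$. Then $f\in\cD_\Z(G)$.
\item We have $\cD_\N(G)=\cD_\Z(G)$. Each rate in this set is realized by a bi-infinite sequence with
\begin{equation}\label{eq:dist}
c_0f(|m-n|)\le d(p_m,p_n)\le C_0f(|m-n|)\qquad\text{for all }m\ne n .
\end{equation}
\item We have $\cD(G)\subseteq\cR$, and $N\in\cD(G)$ if $G$ is infinite. If $H$ embeds quasi-isometrically in $G$, then $\cD(H)\subseteq\cD(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Translate the middle term of each sequence to the identity. Since balls are finite, a diagonal argument gives a bi-infinite sequence with the same bounds. It is $f$-distorted because $f$ is unbounded.

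(2) If $(p_n)$ is $f$-distorted with integer threshold $N_0$, then $(p_{N_0n})$ satisfies \eqref{eq:dist} for suitable constants. The limit taken in (1) preserves \eqref{eq:dist}.

(3) By \eqref{eq:dist}, $c_0f(kN)\le d(p_0,p_{kN})\le kC_0f(N)$. The distinct points $p_0,\dots,p_N$ lie in a ball of radius $C_0f(N)$, and balls grow at most exponentially. Hence $f\in\cR$. An infinite Cayley graph contains a geodesic ray, and the last assertion follows from (1).
\end{proof}

Since $f$ is monotone, it suffices to check \eqref{eq:dim} for large $N$.

\begin{lem}\label{lem:normal}
Let $f\in\cR$ be nonlinear and let $\varepsilon>0$. There is a concave homeomorphism $\varphi$ of $[0,\infty)$ with $\varphi\asymp f$ on $\N$ such that the function $v(r)=\varphi^{-1}(r)/r$ has the following properties.
\begin{enumerate}
\item It is continuous, nondecreasing and unbounded.
\item $v(r)\le e^{\varepsilon r}$ for large $r$.
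\item If $\dim f<s$, there is $C$ such that $v(\lambda r)\le C\lambda^{s-1}v(r)$ for all $\lambda\ge1$ and $r\ge\varphi(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\varphi_0(t)=\inf_{M\in\N}f(M)(1+t/M)$ is concave and nondecreasing, and $\varphi_0(N)\le2f(N)$. If $M\ge N$ then $f(M)\ge f(N)$, and if $M<N$ then $f(M)N/M\ge f(N)/(2C)$ by admissibility. So $\varphi_0\asymp f$. Being concave and unbounded, $\varphi_0$ is strictly increasing. Let $\varphi$ be a multiple of $\varphi_0-\varphi_0(0)$ with $\varphi(t)\ge\varepsilon^{-1}\log(1+t)$ for $t\ge1$. This gives (2). Part (1) holds because $\varphi$ is concave and $f$ is nonlinear. For (3), note that $\varphi(kt)\gtrsim k^{1/s}\varphi(t)$ for real $k,t\ge1$, and take $t=\varphi^{-1}(r)$ and $kt=\varphi^{-1}(\lambda r)$.
\end{proof}

\section{Spectra of relatively hyperbolic groups}\label{sec:rh}

Let $G$ be as in Theorem~\ref{thm:rh}. The \emph{relative Cayley graph} is obtained from the Cayley graph by joining any two elements of a peripheral coset by an edge. Unless we say ``relative'', distances refer to the word metric. We use three standard facts.
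\begin{itemize}
\item[(R1)] There is $\nu>0$ such that, in any geodesic triangle of the relative Cayley graph, each vertex of one side is within word distance $\nu$ of a vertex of another side \cite[Theorem~3.26]{Osi06}.
\item[(R2)] Each $H_i$ is undistorted in $G$ \cite[Lemma~5.4]{Osi06}.
\item[(R3)] For each $D$, the intersections of the $D$-neighborhoods of two distinct peripheral cosets have uniformly bounded diameter \cite{DS05}.
\end{itemize}

Fix a sequence $(p_n)_{n\in\Z}$ satisfying \eqref{eq:dist}. For $i\le j$, put $p[i,j]=\{p_i,\dots,p_j\}$, and let $V[i,j]$ be the vertex set of a relative geodesic from $p_i$ to $p_j$. Joining consecutive points by geodesics gives an edge path from $p_i$ to $p_j$ of length at most $C_0f(1)(j-i)$. Bisecting it repeatedly and applying (R1), we find $D_0\ge0$ with
\begin{equation}\label{eq:logtrack}
V[i,j]\subseteq N_{\nu\log_2(j-i)+D_0}(p[i,j])\qquad\text{for }i<j .
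\end{equation}
The next lemma adapts the usual proof of the Morse lemma. It needs only one scale at which $f$ is much larger than $\log$.

\begin{lem}\label{lem:morse}
If $\limsup f(N)/\log N=\infty$, there is $D$ such that $V[i,j]\subseteq N_D(p[i,j])$ for all $i\le j$.
\end{lem}

\begin{proof}
Choose $m\in\N$ so that $D=\nu\log_2(2m)+D_0+2\nu$ satisfies $c_0f(m)>2D+3\nu$. We use induction on $j-i$. The case $j-i\le2m$ follows from \eqref{eq:logtrack}.

Let $j-i>2m$ and $z\in V[i,j]$. Splitting $[i,j]$ into two shorter intervals and using (R1) and induction, we find $t\in[i,j]$ with $d(z,p_t)\le D+\nu$. Put $i'=\max\{i,t-m\}$ and $j'=\min\{j,t+m\}$. By (R1), $z$ is within $2\nu$ of one of $V[i,i']$, $V[i',j']$, $V[j',j]$, where the first set is omitted if $i'=i$ and the last if $j'=j$.

If $z$ is within $2\nu$ of the first or last set, induction gives $t'$ with $|t-t'|\ge m$ and $d(z,p_{t'})\le D+2\nu$. Then $c_0f(m)\le2D+3\nu$, which is false. So $z$ is within $2\nu$ of $V[i',j']$, and \eqref{eq:logtrack} gives $d(z,p[i,j])\le D$.
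\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rh}]
The first inclusion follows from (R2) and Lemma~\ref{lem:basic}. For the second, let $f\in\cD(G)$ be different from $\log$. Since $f\gtrsim\log$, Lemma~\ref{lem:morse} applies. We consider the word distances between consecutive vertices of the relative geodesics chosen above.

\emph{Case 1: these distances are bounded.} List $V[0,N]$ in order as $z_0,\dots,z_m$, so that $m\le d(p_0,p_N)$. Choose $t_k$ with $d(z_k,p_{t_k})\le D$, $t_0=0$ and $t_m=N$. The distances $d(p_{t_k},p_{t_{k+1}})$ are uniformly bounded, hence so are the differences $|t_k-t_{k+1}|$. Thus $N\lesssim m\lesssim f(N)$, and $f$ is linear.

\emph{Case 2: they are unbounded.} By Lemma~\ref{lem:morse}, there are $i<j$ with $j-i$ arbitrarily large such that $p_i$ and $p_j$ are at relative distance at most $2D+1$. Then $V[i,j]$ has at most $2D+2$ elements. The constants below do not depend on $i$ and $j$.

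Let $t\in[i,j]$, and let $z\in V[i,t]$ be farther than $\nu$ from $V[i,j]$. By (R1), $z$ is within $\nu$ of $V[t,j]$. So $z$ is within $D$ of some $p_s$ and within $D+\nu$ of some $p_{s'}$, where $s\le t\le s'$. This bounds $s'-s$, and hence $d(z,p_t)\le D_1$ for a constant $D_1$.

Now consider the last vertex of $V[i,t]$ that lies in $N_\nu(V[i,j])$. Either it is $p_t$, or it is joined by a relative edge to a point within $D_1$ of $p_t$. In both cases $p_t$ is within $D_1+1$ of a peripheral coset $Z_t$ that meets $N_\nu(V[i,j])$. There are at most $n(2D+2)|B(\nu)|$ such cosets.

If $Z_t\ne Z_{t+1}$, then $p_t$ is uniformly close to both. By (R3) and \eqref{eq:dist}, a given pair of cosets accounts for boundedly many such $t$. So $Z_t$ changes a bounded number of times on $[i,j]$. It follows that arbitrarily long segments of the sequence stay within $D_1+1$ of a single coset. Move their points into that coset and translate. By (R2) and Lemma~\ref{lem:basic}(1), one of the finitely many peripheral subgroups realizes $f$.
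\end{proof}

\section{Refining arcs in Cayley graphs}\label{sec:refine}

\subsection{Refinement schemes}
A unit speed path $\gamma$ is an \emph{$(A,\rho)$-arc} if
\[
d(\gamma(s),\gamma(t))\ge\frac{\min\{|s-t|,\rho\}}{A}-A\qquad\text{for all }s,t .
\]
Thus $\gamma$ is a quasi-geodesic up to scale $\rho$, and it never returns close to itself afterwards.

\begin{defn}\label{def:scheme}
Let $A,\kappa,L,K\ge1$ and let $\Lambda$ be a positive function. A \emph{refinement scheme} in a group $G$, with \emph{constants} $(A,\kappa,L)$, \emph{ratio} $K$ and \emph{capacity} $\Lambda$, consists of sets $\cC(\rho)$ of $(A,\rho)$-arcs $[0,\infty)\to\operatorname{Cay}(G)$ with two properties.
\begin{enumerate}
\item The sets $\cC(\rho)$ decrease as $\rho$ increases, and they all contain a common geodesic ray.
\item For all large $r$, every $\gamma\in\cC(Lr)$ and all $\lambda_0,\lambda_1,\ldots\in[1,\Lambda(r)]$, there is $\gamma'\in\cC(r/K)$ which is a concatenation of paths $\pi_0,\pi_1,\dots$ with
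\[
\pi_j\subseteq B(\gamma(jr),\kappa r),\qquad \lambda_jr/\kappa\le\operatorname{length}(\pi_j)\le\kappa\lambda_jr .
\]
\end{enumerate}
\end{defn}

We call $\gamma[jr,(j+1)r]$ the $j$-th \emph{block} of $\gamma$. Building curves from large scales down is classical for snowflakes and quasicircles \cite{Ass83,Roh01}. The following proposition does this for an arbitrary rate.

\begin{prop}\label{prop:realize}
Suppose $G$ has a refinement scheme as above, and put $E=20A\kappa L$. Let $f,\varphi,v$ be as in Lemma~\ref{lem:normal}. If
\begin{equation}\label{eq:capacity}
\kappa^2\,v(r)\le\Lambda(r)\,v\big(r/(EK)\big)\qquad\text{for all large }r,
\end{equation}
then $f\in\cD(G)$.
\end{prop}

\begin{proof}
\emph{Step 1: scales.} Fix $r_0\ge A$ beyond which \eqref{eq:capacity} and Definition~\ref{def:scheme}(2) hold. Let $r_{k+1}$ be the least $r\ge EKr_k$ with $v(r)\ge\kappa v(r_k)$, and write $v_k=v(r_k)$. Either $r_{k+1}=EKr_k$ or $v_{k+1}=\kappa v_k$. In both cases
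\begin{equation}\label{eq:scales}
v\big(r_{k+1}/(EK)\big)\le\kappa v_k\qquad\text{and}\qquad\kappa\le\frac{v_{k+1}}{v_k}\le\frac{\Lambda(r_{k+1})}{\kappa}.
\end{equation}

\emph{Step 2: paths.} Fix $m$. We construct arcs $\gamma_m,\dots,\gamma_0$ with $\gamma_k\in\cC(r_{k+1}/K)\subseteq\cC(Lr_k)$. We also construct a parametrization $p_k$ of $\gamma_k$ by \emph{time}, such that the time spent per unit length lies in $[v_k/\kappa,\kappa v_k]$.

Let $\gamma_m$ be the geodesic ray, with time $v_m$ per unit length. Given $\gamma_{k+1}$, cut it into blocks of length $r_{k+1}$ and let $T_j$ be the time spent in the $j$-th block. By \eqref{eq:scales},
\[
\lambda_j=\frac{T_j}{v_kr_{k+1}}\in[1,\Lambda(r_{k+1})].
\]
Let $\gamma_k$ be the resulting refinement, and let $p_k$ traverse $\pi_j$ at constant speed during the time interval of the $j$-th block. The time per unit length then lies in $[v_k/\kappa,\kappa v_k]$, as required. Moreover $d(p_{k+1}(t),p_k(t))\le2\kappa r_{k+1}$. The scales grow geometrically, so
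\[
d(p_k(t),p_0(t))\le4\kappa r_k\qquad\text{for all }k\text{ and }t .
\]

\emph{Step 3: distances.} Let $\tau=|t-t'|$ and $\Delta=d(p_0(t),p_0(t'))$. For every $k\le m$,
\begin{equation}\label{eq:twosided}
\frac1A\min\Big\{\frac{\tau}{\kappa v_k},\frac{r_{k+1}}K\Big\}-A-8\kappa r_k\ \le\ \Delta\ \le\ \frac{\kappa\tau}{v_k}+8\kappa r_k .
\end{equation}
Put $\tau_k=E\kappa v_kr_k=E\kappa\,\varphi^{-1}(r_k)$, and suppose $\tau_k\le\tau<\tau_{k+1}$ with $k<m$. The minimum in \eqref{eq:twosided} is then at least $Er_k$, so the left side is at least $1/(2A)$ times that minimum. The right side is $\lesssim\tau/v_k$. The upper bound with $k+1$ in place of $k$ gives $\Delta\lesssim r_{k+1}$. Therefore
\[
\Delta\asymp\min\{\tau/v_k,\ r_{k+1}\},
\]
with constants independent of $k$ and $m$.

The same estimate holds for $\varphi(\tau)$. Concavity gives $\varphi(\tau)\le\tau/v_k$ and $\varphi(\tau)\le E\kappa r_{k+1}$. Conversely, let $\sigma=\min\{\tau/(\kappa v_k),\,r_{k+1}/(EK)\}$. By \eqref{eq:scales}, $\varphi^{-1}(\sigma)=\sigma v(\sigma)\le\tau$, so $\varphi(\tau)\ge\sigma$.

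Thus $\Delta\asymp\varphi(\tau)$ for $\tau_0\le\tau<\tau_m$. For $\tau<\tau_0$, the distance $\Delta$ is bounded by \eqref{eq:twosided}. Take vertices nearest to the points $p_0(n)$ for integers $0\le n<\tau_m$, let $m\to\infty$, and apply Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{cor}\label{cor:realize}
Let $G$ be an infinite group.
\begin{enumerate}
\item Let $2\le Q<\infty$ and $c>0$. Suppose $G$ has refinement schemes of arbitrarily large ratio $K$, all with the same constants, and with capacity $cK^{Q-1}$. Then $\cR_Q\subseteq\cD(G)$.
\item If $G$ has a refinement scheme with capacity $e^{\varepsilon r}$ for some $\varepsilon>0$, then $\cD(G)=\cR$.
\end{enumerate}
\end{cor}

\begin{proof}
The linear rate is always realized, so let $f$ be nonlinear. In (1), choose $s$ with $\dim f<s<Q$. By Lemma~\ref{lem:normal}(3), condition \eqref{eq:capacity} holds once $\kappa^2C(EK)^{s-1}\le cK^{Q-1}$, which is true for large $K$. In (2), apply Lemma~\ref{lem:normal} with $\varepsilon/2$.
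\end{proof}

\subsection{Detours along straight segments}
Let $G$ be a right-angled Artin group, and let $S_0$ be a nonempty set of standard generators. A \emph{straight segment} is a path labelled by a power of an element of $S_0$; we allow it to be a ray. A path is \emph{$\rho$-straight} if it consists of straight segments of length at least $\rho$, consecutive ones being joined by a \emph{connector} of at most four edges, possibly none.

For $x\in S_0$ and $R\in\N$, an \emph{$(A,\rho,R)$-detour along $x$} is an edge path from $x^{-R}$ to $x^R$ in $B(1,R)$ which becomes a $\rho$-straight $(A,\rho)$-arc when prolonged by the two rays of $\langle x\rangle$ outside that ball.

\begin{lem}\label{lem:insert}
Let $K\ge40A$ and $\kappa_0\ge1$. Suppose that for all large $r$, all $x\in S_0$ and all $\lambda\in[1,\Lambda(r)]$, there is an $(A,r/K,\lfloor r/(20A)\rfloor)$-detour along $x$ of length between $\lambda r/\kappa_0$ and $\kappa_0\lambda r$. Then $G$ has a refinement scheme with constants $(A,\kappa_0+2,1)$, ratio $K$ and capacity $\Lambda$.
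\end{lem}

\begin{proof}
Let $\cC(\rho)$ be the set of $\rho$-straight $(A,\rho)$-arcs $[0,\infty)\to\operatorname{Cay}(G)$. Let $\gamma\in\cC(r)$ with $r$ large, and put $\rho=r/K$ and $R=\lfloor r/(20A)\rfloor$. The $j$-th block contains part of a straight segment of length at least $r/3$. Choose in it a subpath $W_j$ of length $r/4$ whose midpoint $z_j$ is a vertex. Replace the middle part of $W_j$, of length $2R$, by the translate by $z_j$ of a detour for $\lambda_j$, reversed if necessary. The new path $\gamma'$ is $\rho$-straight, and the modified blocks satisfy the bounds in Definition~\ref{def:scheme}(2).

It remains to check the arc inequality for two points of $\gamma'$.
\begin{itemize}
\item If both lie on the same modified $W_j$, it holds by the definition of a detour.
\item Suppose one lies on the $j$-th detour and the other is not on the modified $W_j$. They are within $R$ of two points of $\gamma$ whose parameters differ by at least $r/8$. So their distance is at least $r/(8A)-A-2R\ge\rho/A-A$.
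\item Suppose neither lies on a detour. Then either their distance along the path has not changed, or their distance along $\gamma$ was at least $2R\ge\rho$. In both cases the inequality is inherited from $\gamma$. \qedhere
\end{itemize}
\end{proof}

\subsection{Detours in $\Z^2$ and $F_2\times\Z$}

\begin{prop}\label{prop:small}
We have $\cR_2\subseteq\cD(\Z^2)$ and $\cR_\infty\subseteq\cD(F_2\times\Z)$.
\end{prop}

\begin{proof}
Let $S_0$ consist of all the generators, and let $A=1$. Take $K$ large, and then $r$ large. Put $\rho=\lceil r/K\rceil$, $R=\lfloor r/20\rfloor$ and $n=\lfloor R/\rho\rfloor\ge K/30$.

Both Cayley graphs are $1$-skeleta of products of two trees. The endomorphism raising each generator to the power $\rho$ multiplies the $\ell^1$ metric of the product by $\rho$. In this metric, disjoint edges are at distance at least $1$, and two edges with a common vertex form a geodesic. So the endomorphism takes injective edge paths to $\rho$-straight $(1,\rho)$-arcs.

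It is therefore enough to modify the line $\langle x\rangle$ inside $B(1,n)$, keeping it injective, so that its length increases by an amount between $\lambda K$ and $\lambda K+10$. The image is then a detour as in Lemma~\ref{lem:insert}, with $\kappa_0=3$.

In $\Z^2=\langle a,b\rangle$ we may assume $x=a$. For even $i$ with $0\le i\le n/2-1$, replace the edge from $a^i$ to $a^{i+1}$ by a path labelled $b^{h_i}ab^{-h_i}$, where $0\le h_i\le n/2$. This adds any even length up to a constant multiple of $n^2$. So the capacity is a constant multiple of $K$, and Corollary~\ref{cor:realize}(1) applies with $Q=2$.

Write the elements of $F(a,c)\times\langle b\rangle$ as pairs $(w,h)$ with $h\in\Z$. Call an edge of the path between $(w,h)$ and $(w,h+1)$, with $w\ne1$, \emph{fresh} if the path has no other vertex whose first coordinate has $w$ as a prefix. To create a fresh edge, replace the edge from $1$ to $x$ by a path labelled
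\[
aba^{-1}\ \text{ if }x=b,\qquad cbc^{-1}ab^{-1}\ \text{ if }x=a,\qquad aba^{-1}cb^{-1}\ \text{ if }x=c .
\]
Given a fresh edge, let $w_1,w_2,w_3$ be the reduced words extending $w$ by one letter. Replace the edge by the path through
\begin{multline*}
(w,h),\ (w_1,h),\ (w_1,h-1),\ (w,h-1),\ (w_3,h-1),\ (w_3,h),\\
(w_3,h+1),\ (w_3,h+2),\ (w,h+2),\ (w_2,h+2),\ (w_2,h+1),\ (w,h+1).
\end{multline*}
This move preserves injectivity and adds $10$ to the length. It creates fresh edges over $w_1$ and $w_2$, and other fresh edges stay fresh. Moves of generation $k\ge0$ take place in $B(1,2k+4)$, so at least $2^{\lfloor n/2\rfloor-2}$ moves fit in $B(1,n)$. The capacity is thus exponential in $K$, and Corollary~\ref{cor:realize}(1) applies for every $Q$.
\end{proof}

\subsection{Detours in the Croke--Kleiner group}
Let
\[
G=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle\quad\text{or}\quad G=F(a,c)\times F(b,d).
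\]
These are $A_{P_4}$ and $A_{C_4}$. We treat them together by building paths in $G$ and estimating distances from below through the $1$-Lipschitz homomorphism $G\to F(a,c)\times F(b,d)$.

Our paths pass through the flats $g\langle b,c\rangle$ along L-shaped legs. Such legs in consecutive flats are used in the spiral paths of Qing--Rafi \cite{QR24} and Nguyen--Qing \cite[\S4]{NQ25}, where they grow geometrically so that the path is a quasi-geodesic. Here all legs have comparable size, and the path follows a binary tree of flats. This fits exponentially many legs into a ball.

\begin{prop}\label{prop:ck}
For both groups, $\cD(G)=\cR$.
\end{prop}

\begin{proof}
Take $S_0=\{b,c\}$, $A=30$ and $K=10^4$. For large $r$ put $\rho=\lceil r/K\rceil$ and $R=\lfloor r/600\rfloor$. The automorphism exchanging $a\leftrightarrow d$ and $b\leftrightarrow c$ shows that it suffices to construct detours along $b$.

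\emph{Step 1: a tree of flats.} Let $\mathcal T$ be a finite rooted tree in which every node has zero or two children. Its nodes are binary strings $\nu=\epsilon_1\cdots\epsilon_k$, and the root is the empty string $\varnothing$. Put
\[
(x_\nu,y_\nu,z_\nu)=\begin{cases}(b,c,d)&\text{if $k$ is even},\\ (c,b,a)&\text{if $k$ is odd}.\end{cases}
\]
Let $g_\varnothing=1$. If $\nu=\epsilon_1\cdots\epsilon_k$ has parent $\mu$, put
\[
g_\nu=g_\mu u_\nu,\qquad u_\nu=x_\mu^{\,2\epsilon_{k-1}+\epsilon_k}z_\mu\qquad(\epsilon_0=0).
\]
Write $(s,t)_\nu=g_\nu x_\nu^{s\rho}y_\nu^{t\rho}$. The word $u_\nu$ has length at most $4$ and commutes with $y_\mu=x_\nu$. So it labels a connector from $(0,t)_\mu$ to $(t,0)_\nu$.

\emph{Step 2: the tour.} For $\alpha\in\{1,2\}$ we define recursively the $\alpha$-tour of $\nu$, which is a path from $(\alpha,0)_\nu$ to $(-\alpha,0)_\nu$. Arrows denote straight segments. If $\nu$ is a leaf, the tour is
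\[
(\alpha,0)_\nu\to(\alpha,1)_\nu\to(-\alpha,1)_\nu\to(-\alpha,0)_\nu .
\]
Otherwise it consists of the following five parts, joined by connectors:
\begin{enumerate}
\item $(\alpha,0)_\nu\to(\alpha,1)_\nu\to(0,1)_\nu$;
\item the $1$-tour of the child $\nu0$;
\item $(0,-1)_\nu\to(0,-2)_\nu$;
\item the $2$-tour of the child $\nu1$, traversed backwards;
\item $(0,2)_\nu\to(-\alpha,2)_\nu\to(-\alpha,0)_\nu$.
\end{enumerate}
Let $\omega$ be the line $\langle b\rangle$ with its segment between $b^{-\rho}$ and $b^{\rho}$ replaced by the $1$-tour of the root. It is $\rho$-straight.

\emph{Step 3: coordinates.} The flat $g_\nu\langle b,c\rangle$ projects to the product of two lines in the Cayley trees of $F(a,c)$ and $F(b,d)$. Call them $X_\nu$ and $Y_\nu$, in the directions $x_\nu$ and $y_\nu$, and base them at the projections of $g_\nu$. If $\mu$ is the parent of $\nu$, then $X_\nu=Y_\mu$ as based lines.

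The base point of $Y_\nu$ is the product of every second one of the words $u$ that make up $g_\nu$, ending with $u_\nu$. Its exponents record all the digits of $\nu$. Thus each of our lines has the form $w\langle x\rangle$, where $(x,z)$ is $(b,d)$ or $(c,a)$, and $w$ is a possibly empty product of words $x^jz$ with $0\le j\le3$. It follows that the lines $X_\varnothing$ and $Y_\nu$, for $\nu\in\mathcal T$, are pairwise distinct. Moreover, for two such words $w\ne w'$ in the same factor, free reduction gives
\[
d(wx^s,w'x^{s'})\ge|s|+|s'|-3 .
\]
(The loss occurs only when one word is a prefix of the other.)

Consider the $\ell^1$ space with one basis vector $e(Y)$ for each of these lines $Y$. Assign to the point $(s,t)_\nu$ the vector $s\,e(X_\nu)+t\,e(Y_\nu)$. Adding the estimates in the two factors, we get
\begin{equation}\label{eq:model}
d(q,q')\ge\rho\,\|\vec q-\vec q\,'\|_1-6
\end{equation}
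for points $q,q'$ on straight segments of $\omega$, with assigned vectors $\vec q,\vec q\,'$. The two ends of a connector receive the same vector. So $\omega$, with its connectors collapsed, becomes an edge path $\vec\omega$ in the integer lattice of this space.

\emph{Step 4: $\omega$ is an arc.} We claim that $\vec\omega$ is injective. The segments belonging to a node $\nu$ lie in the plane spanned by $e(X_\nu)$ and $e(Y_\nu)$. They form disjoint simple paths there, and they avoid the origin. The planes of two different nodes meet outside the origin only along the axis of some $Y_\mu$, which is shared by $\mu$ and its two children. On this axis $\mu$ occupies $\{1,2\}\cup[-2,-1]$, the child $\mu0$ occupies $\{\pm1\}$, and the child $\mu1$ occupies $\{\pm2\}$. The common points are exactly the four collapsed connectors. Finally, the two rays of $\omega$ lie on the axis of $X_\varnothing$, which the tour meets only at its endpoints. This proves the claim.

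Two points at distance $\sigma$ along an injective lattice path are at $\ell^1$ distance at least $\min\{\sigma,1\}$. Connectors have length at most $4$ and are at least $\rho$ apart along $\omega$. So \eqref{eq:model} gives
\[
d(\omega(s),\omega(t))\ge\min\{|s-t|,\rho\}-30,
\]
and $\omega$ is a $(30,\rho)$-arc.

\emph{Step 5: length.} If $\mathcal T$ has depth at most $r/4000$, the tour lies within $r/1000+4\rho+4\le R$ of the identity. The part of $\omega$ between $b^{-R}$ and $b^R$ is then a detour. Each node contributes between $4\rho$ and $9\rho$ to its length, and the number of nodes can be any odd number up to $2^{\lfloor r/4000\rfloor}$. Given $1\le\lambda\le2^{r/5000}$, choose it between $\lambda K$ and $\lambda K+2$. The detour then has length between $\lambda r$ and $10\lambda r$. Lemma~\ref{lem:insert} and Corollary~\ref{cor:realize}(2) complete the proof.
\end{proof}

\section{Spectra of nilpotent groups}\label{sec:nil}

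In this section $G$ is virtually nilpotent of growth degree $Q$.

\subsection{Random refinements}
When $Q\ge3$, two random segments rarely come close to each other. We exploit this through the Lov\'asz local lemma \cite{EL75}: finitely many events can be avoided simultaneously if each has probability at most $1/(4m)$ and is independent of all but at most $m$ of the others.

\begin{prop}\label{prop:random}
If $Q\ge3$, then $\cR_Q\subseteq\cD(G)$.
\end{prop}

\begin{proof}
We verify the hypothesis of Corollary~\ref{cor:realize}(1). The constants $c,C,\eta$ below depend only on $G$ and its generating set, and $c,C$ may change from line to line. Let $\cC(\rho)$ be the set of all $(3,\rho)$-arcs defined on $[0,\infty)$, and let $L=100$. Fix a large integer $M$. Let $r$ be large in terms of $M$, put $u=r/M$, and let $\gamma\in\cC(100r)$.

\emph{Step 1: a long walk.} Take a maximal $u$-separated subset of $G$, and join two of its points when they are within $3u$. This graph has degree at most $C$. Let $z_j$ be a vertex of the Cayley graph nearest to $\gamma(jr)$. The net points within $u$ of a vertex of $B(z_j,r)$ span a connected subgraph with at least $2cM^Q$ vertices. So if $1\le\lambda_j\le cM^{Q-1}$, this subgraph contains a tree with $\lceil\lambda_jM\rceil$ vertices, rooted within $u$ of $z_j$.

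For $j=0,1,\dots$ in turn, list the vertices visited by a closed walk around this tree, followed by group elements nearest to $\gamma(jr+iu)$ for $0\le i<M$. We obtain a sequence $y_0,y_1,\dots$ with $d(y_i,y_{i+1})\le3u$. The $j$-th block contributes between $\lambda_jM$ and $4\lambda_jM$ terms, all within $2r$ of $\gamma(jr)$. Put $y_{-1}=y_0$.

A ball of radius $13u$ contains $y_i$ for at most $C$ indices $i$. Indeed, if blocks $j$ and $j'$ both contribute to the ball, then $d(\gamma(jr),\gamma(j'r))\le5r$, and the arc inequality gives $|j-j'|\le16$. Within one block, the ball contains boundedly many net points, and each is visited boundedly often. By the arc inequality it also contains boundedly many of the remaining terms.

\emph{Step 2: perturbation.} For each $g\in G$ fix a geodesic $\sigma_g$ from $1$ to $g$. Choose $x_i\in G\cap B(y_i,u)$ independently and uniformly. Let $\sigma_i=x_i\sigma_{x_i^{-1}x_{i+1}}$, a geodesic from $x_i$ to $x_{i+1}$ of length at most $5u$. For an integer $t\ge0$, let $\sigma_i(t)$ be its $t$-th vertex, or its endpoint if $t$ exceeds its length. The pair $(x_i,x_{i+1})$ is determined by $\sigma_i(t)$ and $x_i^{-1}x_{i+1}$. Hence, for every $z\in G$,
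\[
\mathbb P(\sigma_i(t)=z)\le\frac{|B(5u)|}{|B(u)|^2}\le Cu^{-Q}.
\]

Let $\delta=\eta u$, where $\eta\le1/3$ is to be chosen and $r$ is so large that $\delta\ge10$. For $|i-i'|\ge2$, consider the event $d(\sigma_i,\sigma_{i'})<3\delta$. If it occurs, then $d(\sigma_i(t),\sigma_{i'}(t'))\le5\delta$ for some multiples $t,t'\le6u$ of $\lfloor\delta\rfloor$. The geodesics $\sigma_i$ and $\sigma_{i'}$ are independent, so the event has probability at most
\[
C\eta^{-2}\,|B(5\delta)|\,u^{-Q}\le C\eta^{Q-2}.
\]
The event is empty unless $d(y_i,y_{i'})\le13u$, and it depends on four of the variables. By Step~1, each nonempty event shares a variable with at most $C$ others.

Since $Q\ge3$, we can choose $\eta$ so small that the local lemma applies to any finite family of these events. Each $x_i$ takes finitely many values, so by compactness there is a choice with
\begin{equation}\label{eq:sep}
d(\sigma_i,\sigma_{i'})\ge3\delta\qquad\text{whenever }|i-i'|\ge2 .
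\end{equation}

\emph{Step 3: cutting corners.} Put $q_0=x_0$. Given $q_i\in\sigma_i$ within $\delta$ of $\sigma_{i-1}$, let $q_i'$ be the first point of $\sigma_i$ after $q_i$ that is within $\delta$ of $\sigma_{i+1}$. Let $q_{i+1}$ be a point of $\sigma_{i+1}$ nearest to $q_i'$. By \eqref{eq:sep}, $d(q_i,\sigma_{i+1})\ge2\delta$. So the segment $\alpha_i=[q_i,q_i']\subseteq\sigma_i$ has length at least $\delta$, and a geodesic $\beta_i=[q_i',q_{i+1}]$ has length exactly $\delta$. Let
\[
\gamma'=\alpha_0\beta_0\alpha_1\beta_1\cdots .
\]

Nonconsecutive segments in this list are at least $\delta$ apart. For $\alpha_i$ and $\alpha_{i+1}$, this follows from the choice of $q_i'$. For all other pairs it follows from \eqref{eq:sep}, because $\beta_i\subseteq N_\delta(\sigma_i)\cap N_\delta(\sigma_{i+1})$.

For consecutive segments we use the nearest point argument of \cite[Lemma~2.5]{QRT22}. If $w\in\alpha_i$ and $z\in\beta_i$, then
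\[
d(w,z)\ge d(w,q_{i+1})-d(z,q_{i+1})\ge\delta-d(z,q_{i+1})=d(q_i',z).
\]
Hence $d(w,q_i')+d(q_i',z)\le3d(w,z)$. If $w\in\alpha_{i+1}$, the same argument applies with the ends of $\beta_i$ exchanged. So $\gamma'$ is a $(3,\delta)$-arc.

Each path $\alpha_i\beta_i$ has length between $2\eta u$ and $6u$, and lies within $7u$ of $y_i$. Let $\pi_j$ be the concatenation of those whose index comes from the $j$-th block. It lies in $B(\gamma(jr),3r)$, and its length is between $2\eta\lambda_jr$ and $24\lambda_jr$. We have obtained a refinement scheme with constants $(3,\max\{24,1/\eta\},100)$, ratio $K=M/\eta$ and capacity $c\eta^{Q-1}K^{Q-1}$. The constants do not depend on $M$.
\end{proof}

\subsection{The bound on the dimension}
We show that a distorted sequence is porous, and then run the standard argument that porosity lowers dimension (see \cite{Luu98}).

\begin{prop}\label{prop:porous}
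If $Q\ge2$ and $f\in\cD(G)$, then $\dim f<Q$.
\end{prop}

\begin{proof}
The group $G$ satisfies a law and is not virtually cyclic. So its asymptotic cones have no cut points \cite[\S6]{DS05}, and it has linear divergence \cite[Proposition~1.1]{DMS10}. In particular, there is $C_1$ with the following property. If $R\ge C_1$ and $x,x'$ are at distance between $R$ and $2R$ from $z$, then $x$ and $x'$ are joined by an edge path of length at most $C_1R$ avoiding $B(z,R/C_1)$.

Let $(p_n)$ satisfy \eqref{eq:dist}, and let $S$ be its image. Fix $i$ and a large $R$. Choose $m<i<m'$ such that $p_m$ and $p_{m'}$ are at distance between $R$ and $2R$ from $p_i$. Join them by a path as above, with $z=p_i$.

Suppose every vertex of this path is within $\varepsilon R$ of $S$. Then two consecutive vertices are within $\varepsilon R$ of points $p_j$ and $p_{j'}$ with $j\le i<j'$. By \eqref{eq:dist} and monotonicity,
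\[
d(p_j,p_i)\le C_0f(j'-j)\le(C_0/c_0)(2\varepsilon R+1).
\]
For a fixed small $\varepsilon$ and large $R$, this contradicts the fact that the path avoids $B(p_i,R/C_1)$. After rescaling $R$, we obtain $\theta\in(0,1/2)$ and $R_0\ge1/\theta$ such that, for $R\ge R_0$, every ball $B(p_i,R)$ contains a ball of radius $\theta R$, centered at a vertex, that is disjoint from $N_{\theta R}(S)$.

Let $F\subseteq S$ be finite, and let $V(R)$ be the number of group elements in $N_R(F)$. If a maximal $3R$-separated subset of $F$ has $n$ points, then $V(R)\lesssim nR^Q$. The holes just found near these points are disjoint, so $V(R)-V(\theta R)\gtrsim nR^Q$. Hence $V(\theta R)\le(1-c)V(R)$ for $R\ge R_0$, with $c>0$ independent of $F$. Iterating, we find $\beta\in(0,1)$ with
\[
V(r)\lesssim(r/R)^\beta\,V(R)\qquad\text{for }R_0\le r\le R .
\]
Apply this to $F=\{p_0,p_N,\dots,p_{kN}\}$ with $N$ large, $r=c_0f(N)/3$ and $R=C_0f(kN)$. Here $V(r)\gtrsim kr^Q$ and $V(R)\lesssim R^Q$. So $k\lesssim(f(kN)/f(N))^{Q-\beta}$, which gives $\dim f\le Q-\beta$.
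\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
If $Q=1$, then $G$ is quasi-isometric to a line, and $\cD(G)=\{N\}$ by \cite[Theorem~1.2]{Kap26}. If $Q\ge2$, Proposition~\ref{prop:porous} gives $\cD(G)\subseteq\cR_Q$. For $Q\ge3$ the reverse inclusion is Proposition~\ref{prop:random}. For $Q=2$, the Bass--Guivarc'h formula shows that $G$ is virtually $\Z^2$, and Proposition~\ref{prop:small} applies.
\end{proof}

\section{Spectra of right-angled Artin groups}\label{sec:raag}

\subsection{Shallow groups}
To exclude rates of infinite dimension, we use a coarse version of the tree-depth of a graph \cite{NO12}.

Let $\delta>0$, and let $Y$ be a set of vertices spanning a connected subgraph of a Cayley graph. Consider the following game. In each move we delete from the current set a ball of radius $\delta$ of the Cayley graph. An opponent then picks a component of what is left, and this becomes the current set. The \emph{$\delta$-depth} of $Y$ is the least number of moves in which we can be sure to reach the empty set. Passing to a connected subset does not increase the depth.

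\begin{defn}
A group with a finite generating set is \emph{shallow} if for each $\lambda\ge1$ there is $k(\lambda)$ such that, for every $\delta>0$, every connected set of diameter at most $\lambda\delta$ has $\delta$-depth at most $k(\lambda)$.
\end{defn}

\begin{lem}\label{lem:shallowdim}
If $G$ is shallow, then $\cD(G)\subseteq\cR_\infty$.
\end{lem}

\begin{proof}
Let $(p_n)$ satisfy \eqref{eq:dist}, and join consecutive points by geodesics. Put $\lambda=8C_0/c_0+2$, $k=k(\lambda)$ and $M=2^{k+1}$. Let $N$ be so large that $\delta=c_0f(N)/4$ exceeds $C_0f(1)$. We claim that $f(MN)>2f(N)$. Iterating this gives \eqref{eq:dim} with $s=k+1$.

If the claim fails, the vertices of the path from $p_0$ to $p_{MN}$ form a connected set of diameter at most $\lambda\delta$. If a ball of radius $\delta$ meets both $[p_i,p_{i+1}]$ and $[p_j,p_{j+1}]$, then $d(p_i,p_j)<4\delta$, so $|i-j|<N$. Thus, if the current set contains $\ell$ consecutive geodesics, the opponent can keep at least $(\ell-N)/2$ consecutive ones. After $k$ moves at least $(MN+N)/2^k-N>0$ of them remain. This contradicts the choice of $k$.
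\end{proof}

\begin{lem}\label{lem:shallowops}
If $H$ and $H'$ are shallow, then so are $H\times\Z$ and $H*H'$, with the natural generating sets.
\end{lem}

\begin{proof}
Let $Y$ be a connected set of diameter at most $\lambda\delta$.

In $H\times\Z$, the set $Y$ lies in $Y_H\times J$, where $Y_H$ is its projection to $H$ and $J$ is an interval of length at most $\lambda\delta$. Follow a winning strategy on $Y_H$ with radius $\delta/2$. Whenever it deletes $B(h,\delta/2)$, delete $B(h,\delta/2)\times J$, which takes at most $4\lambda+2$ moves. The current set then projects into a single component in the game on $Y_H$. So the depth of $Y$ is bounded in terms of $\lambda$.

The Cayley graph of $H*H'$ is a tree of \emph{pieces}, namely the cosets of $H$ and $H'$, and these meet at cut vertices. Let $k$ bound the depth in both factors for the given $\lambda$. Fix $o\in Y$, and in the first move delete $B(o,\delta)$. We show that any $k+1$ further moves can be used to empty the current set $Y'$ or to increase $d(o,Y')$ by at least $\delta$. As $d(o,Y')\le\lambda\delta$, this bounds the depth.

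Let $y\in Y'$ be nearest to $o$, and let $P$ be the piece containing the last edge of a geodesic from $o$ to $y$. The vertex of $P$ nearest to $o$ is not in $Y'$. So $Y'$ lies in the other vertices of $P$ and the branches attached at those vertices. Any connected set meets $P$ in a connected set. Hence we can follow a winning strategy for $Y'\cap P$ in $P$, using balls with the same centers and radius.

After at most $k$ moves the current set misses $P$. If it is nonempty, it lies in the branch attached at a single vertex $w\in P$. We have $w\in Y'$, since $Y'$ is connected and meets both $P$ and this branch. Delete $B(w,\delta)$. Every remaining point $z$ satisfies
\[
d(o,z)=d(o,w)+d(w,z)>d(o,Y')+\delta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:raag}}
The subgroup defined by an induced subgraph is a retract of $A_\Gamma$, so it is undistorted. Part (1) therefore follows from Proposition~\ref{prop:ck} and Lemma~\ref{lem:basic}(3).

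Suppose $\Gamma$ has no induced $P_4$ or $C_4$. We recall the well-known fact that such a graph, if connected, has a vertex adjacent to all the others. Let $b$ have maximal degree, and suppose there is a path $b,c,d$ with $d$ at distance two from $b$. By maximality, $b$ has a neighbor $a\ne c$ that is not adjacent to $c$. Then $a,b,c,d$ span an induced $P_4$ or $C_4$, a contradiction.

By induction on the number of vertices, $A_\Gamma$ is built from the trivial group by free products and direct products with $\Z$. Lemmas~\ref{lem:shallowops} and~\ref{lem:shallowdim} give $\cD(A_\Gamma)\subseteq\cR_\infty$.

If $\Gamma$ has an induced $P_3$, then $A_\Gamma$ contains an undistorted $F_2\times\Z$, and Proposition~\ref{prop:small} gives the reverse inclusion. This proves (2).

Otherwise adjacency is transitive, so $\Gamma$ is a disjoint union of complete graphs. Then $A_\Gamma$ is a free product of free abelian groups, and it is hyperbolic relative to its factors. Since $\log\notin\cR_\infty$, Theorems~\ref{thm:rh} and~\ref{thm:nil} give $\cD(A_\Gamma)=\cR_Q$. This proves (3). \qed

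\section{Application to mapping class groups}\label{sec:mcg}

We use the following theorem. Given finitely many pairwise non-isotopic essential simple closed curves on a surface, sufficiently high powers of their Dehn twists generate the right-angled Artin group of their disjointness graph \cite{Kob12}, and this subgroup is undistorted in the mapping class group \cite{Run21}.

\begin{proof}[Proof of Corollary~\ref{cor:mcg}]
If $3g-3+n\ge2$, the curve graph of $S_{g,n}$ is connected and has infinite diameter \cite{MM99}. Four consecutive vertices of a geodesic in it span an induced $P_4$. So $\Mod(S_{g,n})$ contains an undistorted copy of $A_{P_4}$, and its spectrum is $\cR$ by Proposition~\ref{prop:ck} and Lemma~\ref{lem:basic}(3). In the remaining cases the mapping class group is finite or virtually free, and Corollary~\ref{cor:hyp} applies to the infinite ones.
\end{proof}

\end{document}
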